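\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\vp}{\boldsymbol\varpi}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\nil}{\text{-}\mathrm{nil}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IC}{IC}
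\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dimv}{\underline{dim}}

\begin{document}

\title[The structure of blocks for quantum affine algebras]{The structure of
the blocks of finite--dimensional representations of simply--laced quantum
affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the category $\cC_q$ of finite--dimensional
representations of a quantum loop algebra $\U$ of type $A$, $D$ or $E$, where
$q$ is not a root of unity. Two kinds of invariants of this category are
understood. Its blocks $\cC_\chi$ are labelled by elliptic characters $\chi$,
by work of Etingof and Moura \cite{EM} and of Chari and Moura \cite{CM}. The
$q$--characters of its irreducible objects were found by Nakajima
\cite{N1},\cite{N2}. Neither result says how the irreducible objects of a
block are glued together. Our goal is to determine every block up to
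equivalence of categories.

In type $A$ one has the affine Schur algebras of Ginzburg and Vasserot
\cite{GV}. Outside type $A$, the closest result is due to Fujita \cite{Fu}. He
identified the blocks of the Hernandez--Leclerc subcategory $\cC_Q$ \cite{HL}
with module categories over convolution algebras; see \cite{Na} for the
relation with quiver Hecke algebras in all types. But $\cC_Q$ involves only
finitely many fundamental modules, and contains none of them together with its
dual. There are also diagrammatic descriptions of modules over truncations of
shifted Yangians and shifted quantum affine algebras \cite{KTWWY},\cite{VV1}.
Leclerc and Plamondon \cite{LP} showed that all the composition multiplicities
of Weyl modules can be read off from the representation varieties $E_d$ of the
repetitive algebra $\Lambda$ of a Dynkin quiver. We show that these varieties
determine the category itself.

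Here is the answer. Let $Y_d$ be the equivariant Yoneda algebra of the
intersection cohomology complexes of the orbits in $E_d$. It is
non--negatively graded and semisimple in degree zero. It does not describe a
part of $\cC_q$ as it stands: a projective summand of a $\Lambda$--module adds
a general linear group to its stabilizer, and this has no counterpart in $\U$.
Already for $\mathfrak{sl}_2$ the trivial representation would acquire a
self--extension. In Section 3 we define a quotient $B_d$ of $Y_d$, by killing
certain explicit characteristic classes, and a surjection $B_{d+\dimv P}\to
B_d$ for each projective module $P$. Our main result, Theorem \ref{main}, is
an equivalence
$$\cC_\chi\ \simeq\ \varinjlim_d\ B_d\nil ,$$
where $B_d\nil$ is the category of finite--dimensional nilpotent modules. Thus
every block has a graded version, in which the Weyl modules are the costalks
of intersection cohomology complexes.

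The proof compares a filtration of a completion of $\U$ (Section 2) with the
filtration of $Y_d$ by orbits. Filtrations of these two kinds appear in
\cite{Cui} and \cite{Ka}, and the idea of matching them through Nakajima's
homomorphism is Fujita's. In our situation the layers do not match. The main
point, proved in Section 4, is that the discrepancy moves to arbitrarily high
degree as projective summands are added. This is in the spirit of the
stabilization in \cite{BLM}.

In Section 6 we obtain all the groups $\Ext^k$ between irreducible objects of
$\cC_q$. They carry a grading, and their graded Euler characteristic is given
by Nakajima's Kazhdan--Lusztig polynomials. For $\Ext^1$ between distinct
irreducible objects a single variety $E_d$ suffices. In Section 7 we prove an
analog of Verma's theorem: a non--zero map between Weyl modules is injective
and unique up to a scalar. In type $A$ this is due to Brito and Chari
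\cite{BC}. We do not treat the non--simply--laced algebras, and we make no
claim about tensor products.

\section{Preliminaries}

This section collects the results that we take from the literature.

\subl{setup} Let $I$ be the set of nodes of a Dynkin diagram of type $A$, $D$
or $E$, and write $i\sim j$ for adjacent nodes. Let $\U$ be the quantum loop
algebra, with generators $x^\pm_{i,r}$, $h_{i,r}$, $K_i^{\pm1}$ as in
\cite[Section 1]{CM}, and let $\U(0)$ be the commutative subalgebra generated
by the $h_{i,r}$ and $K_i^{\pm1}$. The algebra $\U$ is finitely generated and
has a triangular decomposition. It has an anti--automorphism $\sigma$ which
fixes $\U(0)$ and interchanges $x^+_{i,r}$ and $x^-_{i,r}$. Set
$H_{i,r}=rh_{i,r}/[r]_q$.

Let $\cC_q$ be the category of finite--dimensional modules of type 1. Let
$\cP_q$ be the free multiplicative abelian group on symbols $\om_{i,a}$,
$(i,a)\in I\times\C^\times$, and $\cP_q^+$ the monoid they generate. Any
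$V\in\cC_q$ is the sum of its $\ell$--weight spaces $V_{\vp}$, $\vp\in\cP_q$
\cite{FR}. If $\vp=\prod\om_{i,a}^{m_{i,a}}$, then on $V_{\vp}$ the only
eigenvalue of $H_{i,r}$ is $\sum_a m_{i,a}a^r$, and $K_i$ acts as
$q^{\sum_a m_{i,a}}$. The $\ell$--roots
$$\al_{i,a}=\om_{i,aq}\,\om_{i,aq^{-1}}\prod_{j\sim i}\om_{j,a}^{-1}$$
generate a group $\cQ_q$ and a monoid $\cQ_q^+$. Write $\vp'\le\vp$ if
$\vp\in\vp'\cQ_q^+$. The elliptic character of $\vp$ is its class in
$\cP_q/\cQ_q$. We shall use the fact \cite{MY} that
\begin{equation}\label{shift}
x^\pm_{i,r}V_{\vp}\subset\bigoplus_a V_{\vp\al_{i,a}^{\pm1}}.
\end{equation}

\subl{known} For $\om\in\cP_q^+$ let $W(\om)$ be the Weyl module, that is, the
universal $\ell$--highest weight object of $\cC_q$ of highest weight $\om$
\cite{CP}. Let $V(\om)$ be its irreducible quotient.

\begin{thm}[\cite{CM}]
The module $W(\om)$ is a tensor product of fundamental modules, and its
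$\ell$--weights are $\le\om$. The blocks of $\cC_q$ are the categories
$\cC_\chi$, $\chi\in\cP_q/\cQ_q$, of modules all of whose constituents
$V(\om)$ have $\om\in\chi$.
\end{thm}

For a graded space $X$ we write $\wh X=\prod_k X^k$. Given
$\om=\prod\om_{i,a}^{m_{i,a}}\in\cP^+_q$, let $R_{\om}$ be the ring of
polynomials in variables $y_{i,a,s}$ of degree two, $1\le s\le m_{i,a}$, which
are symmetric in $s$ for each $(i,a)$. Let $V^+_{\om}$ be the space of vectors
in $V_{\om}$ killed by all the $x^+_{i,r}$. By \cite{CP} (see also
\cite[Section 6]{CM}), $\U(0)$ acts on such vectors through a ring of
symmetric Laurent polynomials. Completing that ring at $\om$, we get an action
of $\wh R_{\om}$ on $V^+_{\om}$, with the same image as $\U(0)$, such that
\begin{equation}\label{hw}
H_{i,r}=\sum_{a,s}a^r\exp(ry_{i,a,s})\quad\text{on }V^+_{\om}.
\end{equation}

\subl{nak} For finitely supported functions $v,w:I\times\C^\times\to\Z_{\ge0}$
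let $\M(v,w)$ be the smooth graded quiver variety, and let
$\pi:\coprod_v\M(v,w)\to\M_0(w)$ be the projective map to the affine one. It
is equivariant for $G=\prod GL(w_{i,a})$. In terms of the tautological bundles
$\mathcal V_{i,a}$ and $\mathcal W_{i,a}$, set
\begin{equation}\label{C}
C_{i,a}=\mathcal W_{i,a}-\mathcal V_{i,aq}-\mathcal V_{i,aq^{-1}}
+\sum_{j\sim i}\mathcal V_{j,a},\qquad
\vp(v,w)=\prod\om_{i,a}^{\operatorname{rank}C_{i,a}}.
\end{equation}
Let $\cL=\bigoplus_v\pi_*\C_{\M(v,w)}[\dim\M(v,w)]$ and $A=\Ext^*_G(\cL,\cL)$,
and let $e_v\in A$ be the projection on the summand $v$. The algebra $A$ is
the equivariant Borel--Moore homology of the fibre product of $\pi$ with
itself, under convolution \cite[Chapter 8]{CG}. Interchanging the two factors
gives an anti--automorphism of $A$, which we call transposition.

\begin{thm}[Nakajima]\hfill
\begin{enumerate}
\item[(i)] $\M_0(w)$ has one stratum for each $v$ such that
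$\M(v,w)\ne\emptyset$ and $\om=\vp(v,w)$ is dominant. Over this stratum
$\M(v,w)\to\M_0(w)$ is an isomorphism. If $\pi(\M(v',w))$ meets the stratum,
then $\vp(v',w)\le\om$.
\item[(ii)] Let $x$ be in the stratum of $\om$. Then $\pi^{-1}(x)$ has no odd
homology. The graded stalk of $\cL$ at $x$, shifted by the dimension of the
stratum, depends only on $\om$.
\item[(iii)] There is an algebra homomorphism $\Phi:\U\to\wh A$ with
$$\Phi(H_{i,r})=\sum_a\sum_{k\ge0}a^rr^k\ch_k(C_{i,a}).$$
Each $e_{v'}\Phi(x^\pm_{i,r})e_v$ is zero unless $v'=v\mp\delta_{i,a}$ for
some $a$. In that case it is the class of the Hecke correspondence, times an
invertible power series in Chern classes of the tautological bundles of the
two factors. The correspondences for $x^+$ and $x^-$ are transposes of each
other.
\item[(iv)] For $x$ in the stratum of $\om$, the $\U$--module
$H_*(\pi^{-1}(x))$ is isomorphic to $W(\om)$. Its $\ell$--weight space for
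$\vp(v',w)$ is $H_*(\pi^{-1}(x)\cap\M(v',w))$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are in \cite[Sections 3, 7 and 14]{N1}; for the graded
transversal slices see also \cite[Section 3]{N3}. The map in (iii) is that of
\cite[Sections 9 and 12]{N1}, followed by localization and the equivariant
Chern character, as in \cite{FH}. The correction factors in these two steps
are tautological because the tangent bundles of the quiver varieties and the
normal bundles of the Hecke correspondences are. The module in (iv) is
$\ell$--highest weight, with the character of a tensor product of fundamental
modules \cite[Sections 13 and 14]{N1}. So it is $W(\om)$ by Theorem
\ref{known}.

\subl{lp} Fix an orientation $Q$ of the Dynkin diagram. The repetitive algebra
of $\C Q$ \cite{Ha} has vertices $i[n]$, $i\in I$, $n\in\Z$, and contains a
copy of $\C Q$ in each degree $n$. Its projective modules are injective. The
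indecomposable projective at $i[n]$ lives in two consecutive degrees, where it
is the projective, respectively the injective, $\C Q$--module at $i$.

Let $\Lambda$ be the direct sum of copies of this algebra indexed by
$\C^\times/q^{2\Z}$. All $\Lambda$--modules will be finite--dimensional. For a
vertex $x$, let $P_x$ be the indecomposable projective. For a dimension vector
$d$, let $E_d$ be the variety of $\Lambda$--modules of dimension $d$, let
$G_d=\prod_x GL(d_x)$, and let $O_N$ be the orbit of a module $N$. The
following is proved in \cite[Sections 2--4]{LP} for one copy. Both sides of
(ii) are products over the copies.

\begin{thm}[Leclerc--Plamondon]
There is a bijection $(i,a)\mapsto M(i,a)$ from $I\times\C^\times$ to the
classes of non--projective indecomposable $\Lambda$--modules with the
following properties. Set $\om(N)=\prod\om_{i,a}^{m_{i,a}}$, where $m_{i,a}$
is the multiplicity of $M(i,a)$ as a summand of $N$. Write
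$\om_d=\prod\om_{i,a}^{w_{i,a}}$ for the value of $\om(N)$ on the semisimple
module of dimension $d$.
\begin{enumerate}
\item[(i)] The $\ell$--roots are the elements $\om(M')\om(M'')\om(M)^{-1}$,
where $0\to M'\to M\to M''\to0$ is an almost split sequence.
\item[(ii)] Restricting a representation to the framing vertices gives an
isomorphism $\M_0(w)\cong E_d$, equivariant for $G=G_d$. It identifies the
strata with the orbits, and $O_N$ is the stratum of $\om(N)$.
\end{enumerate}
\end{thm}

\subl{window} A \emph{window} is a set consisting of all the vertices $i[n]$,
$|n|\le r$, in finitely many of the copies. The dimension vectors of the
indecomposable projective $\C Q$--modules form a basis of $\Z^I$, and so do
those of the injective ones. Hence the lattice of vectors supported in a
window has a basis consisting of the simple modules of degree zero and the
$P_x$ supported in that window. Let $f_x(d)$ be the coefficient of $\dimv P_x$
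in $d$. It does not depend on the window, and $f_x$ vanishes on a window
unless $P_x$ is supported in it.

Write $d\preceq d'$ if $d'-d$ is the dimension vector of a projective module.
Let $D_\chi$ be the set of $d$ with $\om_d\in\chi$, and put
$\cO_d=\{\om\in\cP_q^+:\om\le\om_d\}$.

\begin{lem}
The map $N\mapsto\om(N)$ is a bijection from the orbits in $E_d$ to $\cO_d$.
The set $D_\chi$ is directed, and any dominant $\om\in\chi$ lies in $\cO_d$
for all large $d\in D_\chi$.
\end{lem}

\begin{proof}
We have $\om(N)\le\om_d$ by Theorem \ref{lp}(ii). The map is injective because
the $\dimv P_x$ are linearly independent. By Theorem \ref{lp}(i), the
homomorphism $\om_{i,a}\mapsto\dimv M(i,a)$ sends each $\ell$--root to the
dimension vector of a projective module, possibly zero. So if $N$ has no
projective summand and $\om(N)\le\om_d$, then $\dimv N\preceq d$. This gives
surjectivity. The same homomorphism shows that two elements of $D_\chi$ differ
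by an integral combination of the $\dimv P_x$. Finally, $D_\chi$ is stable
under adding $\dimv P_x$, since $\om_{\dimv P_x}\ge\om(P_x)=1$. The remaining
assertions follow.
\end{proof}

\section{A completion of the quantum loop algebra}

In this section we bound the size of a block from above, in terms of Weyl
modules.

\subl{compl} Let $\wh\U=\varprojlim\U/\operatorname{Ann}V$, where $V$ runs
over $\cC_q$. This is a pseudocompact algebra, whose finite--dimensional
continuous modules form $\cC_q$. Ideals of such algebras, including the powers
$\rad^m$ of the radical, are always understood to be closed. The closure of
$\U(0)$ contains the projection $1_{\vp}$ on each $\ell$--weight space.

\begin{lem}
The closure of $\U(0)$ contains elements $p_{i,a,k}$, $k\ge1$, with the
following properties.
\begin{enumerate}
\item[(i)] Suppose that on a $\U(0)$--subquotient of an object of $\cC_q$ we
have $H_{i,r}=\sum_{a}\sum_{k\ge0}a^rr^kc_{a,k}/k!$ for all $r\ne0$, where the
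sum is finite. Then $p_{i,a,k}$ acts there as $c_{a,k}$.
\item[(ii)] On any $V\in\cC_q$ the element $p_{i,a,k}$ is nilpotent, and it is
zero for large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
On $V\in\cC_q$ the series
$K_i^{\pm1}\exp(\pm(q-q^{-1})\sum_{s>0}h_{i,\pm s}u^{\pm s})$ are the
expansions at $0$ and $\infty$ of one rational function
\cite[Section 3]{GTL}. Taking logarithmic derivatives, we see that
$\sum_{r\ne0}(q^r-q^{-r})H_{i,r}u^r$ is killed by a non--zero polynomial in
$u$. Thus the linear map
$$\kappa:\C[z^{\pm1}]\to\End V,\qquad \kappa(1)=0,\quad
\kappa(z^r)=(q^r-q^{-r})H_{i,r},$$
vanishes on a non--zero ideal. By interpolation, $\kappa(f)$ is then defined
for any family $f=(f_b)$ of germs of functions at the points $b\in\C^\times$.
It is natural in $V$.

Let $p_{i,a,k}=\kappa(f)$, where $f_b=(\log(z/b))^k$ for
$b\in\{aq,aq^3,aq^5,\dots\}$ and $f_b=0$ otherwise. Then $f(qz)-f(q^{-1}z)$
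has germ $(\log(z/a))^k$ at $a$ and germ zero elsewhere. Under the hypothesis
of (i),
$$\kappa(g)=\sum_{b,l}\frac{c_{b,l}}{l!}\,
(z\partial_z)^l\big(g(qz)-g(q^{-1}z)\big)\Big|_{z=b}$$
for $g=z^r$, and hence for all $g$. This proves (i). Applying (i) to
one--dimensional subquotients shows that $p_{i,a,k}$ is nilpotent. It is zero
for large $k$ because $\kappa$ depends only on jets of bounded order.
\end{proof}

In particular, by \eqref{hw}, $p_{i,a,k}$ acts on $V^+_{\om}$ as the power sum
$\sum_s y_{i,a,s}^k$.

\subl{span} Call a finite set $\cO$ of dominant elements of $\chi$
\emph{saturated} if it contains every dominant $\ell$--weight below one of its
elements. Let $\U_\cO$ be the quotient of $\wh\U$ by the ideal generated by
the $1_{\om}$, $\om\in\cP_q^+\setminus\cO$. By Theorem \ref{known}, its
finite--dimensional modules form the category $\cC_\cO$ of objects whose
constituents have highest weights in $\cO$. Since $\U$ is finitely generated,
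the groups $\Ext^1$ in $\cC_q$ are finite--dimensional, and so is
$\U_\cO/\rad^m$.

A numbering $\om_1,\dots,\om_s$ of $\cO$ is \emph{admissible} if
$\om_j<\om_l$ implies $l<j$. Given one, let $J_j\subset\U_\cO$ be the ideal
generated by $1_{\om_1},\dots,1_{\om_j}$. Then $J_s=\U_\cO$, and
$\U_\cO/J_{j-1}$ is the algebra attached to the saturated set
$\{\om_j,\dots,\om_s\}$.

\begin{prop}
Put $\om=\om_j$ and $\U'=\U_\cO/J_{j-1}$. The algebra $1_{\om}\U'1_{\om}$ is a
quotient of $\wh R_{\om}$. There are elements $u_b\in\U_\cO1_{\om}$ and
$u'_b\in1_{\om}\U_\cO$, $1\le b\le\dim W(\om)$, such that
$$\U'1_{\om}=\sum_b u_b\wh R_{\om},\qquad
1_{\om}\U'=\sum_c\wh R_{\om}u'_c,\qquad
J_j/J_{j-1}=\sum_{b,c}u_b\wh R_{\om}u'_c.$$
\end{prop}

\begin{proof}
No $\U'$--module has an $\ell$--weight greater than $\om$. So
$x^+_{i,r}1_{\om}=0=1_{\om}x^-_{i,r}$ in $\U'$, by \eqref{shift}. The first
assertion now follows from the triangular decomposition and \eqref{hw}.

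Let $\mathfrak m$ be the maximal ideal of $\wh R_{\om}$. Every non--zero
finite--dimensional quotient of $\U'1_{\om}/\U'1_{\om}\mathfrak m$ is
$\ell$--highest weight of highest weight $\om$. Hence this module has
dimension at most $\dim W(\om)$, and Nakayama's lemma gives the $u_b$. Take
$u'_b=\sigma(u_b)$. The last sum in the statement is dense in $J_j/J_{j-1}$.
It is also closed, being the continuous image of a linearly compact space.
\end{proof}

\section{The graded algebras $B_d$}

We now construct the algebras which appear in the main theorem.

\subl{layers} Let $\IC_N$ be the intersection cohomology complex of the
closure of $O_N\subset E_d$. The stabilizer $\operatorname{Aut}N$ is
connected. Its Levi factor is $\prod_M GL(m_M)$, where $m_M$ is the
multiplicity in $N$ of the indecomposable module $M$. Hence
$$S_N:=H^*_{G_d}(O_N)=R_{\om(N)}\otimes\bigotimes_x H^*_{GL(m_{P_x})}(\mathrm{pt}).$$
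By the decomposition theorem and Theorems \ref{nak} and \ref{lp}, $\cL$ is a
direct sum of shifts of the $\IC_N$. Each of them occurs, and each has its
stalks in degrees of one parity.

Fix an admissible numbering of $\cO_d$, and let $i_j:O_j\to E_d$ be the orbit
of the module $N_j$ with $\om(N_j)=\om_j$. By Theorem \ref{nak}(i), the union
$O_1\cup\dots\cup O_j$ is closed. Let $\cF$ be $\cL$ or $\bigoplus_N\IC_N$.
Let $I_j\subset\Ext^*_{G_d}(\cF,\cF)$ be the ideal of morphisms which vanish
on the complement of this union. Put
$$\Delta_j=\Ext^*_{G_d}(\C_{O_j}[\dim O_j],\,i_j^!\cF),\qquad
\Delta'_j=\Ext^*_{G_d}(i_j^*\cF,\,\C_{O_j}[\dim O_j]).$$
The next lemma is the standard consequence of parity vanishing; see
\cite[Section 2]{JMW} and \cite{Ka}. The long exact sequences attached to the
orbits split, and $i_j^*\cF$ and $i_j^!\cF$ are sums of shifted constant
sheaves.

\begin{lem}
$\Delta_j$ and $\Delta'_j$ are free $S_{N_j}$--modules of finite rank, and
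$I_j/I_{j-1}\cong\Delta_j\otimes_{S_{N_j}}\Delta'_j$ as graded bimodules over
$\Ext^*_{G_d}(\cF,\cF)$.\hfill\qedsymbol
\end{lem}

\subl{defB} For a vertex $x$ and $k\ge1$, put
$$z_{x,k}=k!\sum_y f_x(\delta_y)\ch_k(\C^{d_y})\ \in H^{2k}_{G_d}(\mathrm{pt}).$$
Here $\delta_y$ is the dimension vector of the simple module at $y$, and
$\C^{d_y}$ is the standard representation of $GL(d_y)$. Define
$$Y_d=\Ext^*_{G_d}\Big(\bigoplus_N\IC_N,\bigoplus_N\IC_N\Big),\qquad
B_d=Y_d\big/(z_{x,k}:\text{all }x,k).$$
These algebras are non--negatively graded, and their degree zero part is
spanned by the identity maps of the $\IC_N$. Let $B_d\nil$ be the category of
finite--dimensional modules killed by a power of the ideal $B_d^{>0}$. It has
one simple object $L_N$ for each orbit. It also contains the graded module
$K_N=\Delta_j\otimes_{S_N}\C$, where $N=N_j$. This is the costalk of
$\bigoplus_{N'}\IC_{N'}$ at a point of $O_N$.

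Choose a window containing the support of $d$. Let $X$ be the finite set of
$x$ such that $P_x$ is supported in the window. Then $z_{x,k}=0$ for $x\notin
X$. Let $Z$ be the polynomial ring on symbols $z_{x,k}$ of degree $2k$, where
$x\in X$ and $k\ge1$.

\begin{lem}
The natural map $\theta:R_{\om(N)}\otimes Z\to S_N$ is surjective. If every
$P_x$, $x\in X$, occurs at least $n$ times in $N$, then $\theta$ is bijective
in degrees $\le2n$.
\end{lem}

\begin{proof}
As a representation of the Levi factor,
$\C^{d_y}=\bigoplus_M M_y\otimes\C^{m_M}$. Let $p_k(M)$ be the $k$--th power
sum of the Chern roots of $\C^{m_M}$. Then
$$\theta(z_{x,k})=\sum_M f_x(\dimv M)\,p_k(M)\ \in\ p_k(P_x)+R_{\om(N)}.$$
Every indecomposable projective summand of $N$ is a $P_x$ with $x\in X$. The
lemma follows, since $H^*_{GL(m)}(\mathrm{pt})$ is freely generated by the
first $m$ power sums.
\end{proof}

\subl{trans}
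\begin{prop}
Let $P$ be projective and $d'=d+\dimv P$. Restriction along $N\mapsto N\oplus
P$ gives a surjection of graded algebras $B_{d'}\to B_d$. The pull--backs of
$L_N$ and $K_N$ are $L_{N\oplus P}$ and $K_{N\oplus P}$.
\end{prop}

\begin{proof}
The variety $G_{d'}\times^{G_d}E_d$ parametrizes a module $N'\in E_{d'}$
together with homomorphisms $\iota:P\to N'$ and $\rho:N'\to P$ such that
$\rho\iota=1$. As $P$ is both projective and injective, the spaces
$\Hom(P,N')$ and $\Hom(N',P)$ form vector bundles over $E_{d'}$. On each fibre
the map $(\iota,\rho)\mapsto\rho\iota$ is a submersion along the preimage of
$1$. So $G_{d'}\times^{G_d}E_d\to E_{d'}$ is smooth.

It follows that restriction sends $\IC_{N\oplus P}$ to $\IC_N$, with a shift
independent of $N$, and kills the other $\IC$'s. It also commutes with the
functors $i^*$ and $i^!$ to the orbits. On the layers of Lemma \ref{layers} it
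is therefore base change along the surjection $S_{N\oplus P}\to S_N$. Hence
$Y_{d'}\to Y_d$ is surjective, and the assertion about $L_N$ and $K_N$ holds.
Finally $z_{x,k}$ restricts to $z_{x,k}$, since $G_d$ acts trivially on $P$.
\end{proof}

These surjections are transitive. So the categories $B_d\nil$, $d\in D_\chi$,
form a directed system of full embeddings.

\section{Comparison of the two filtrations}

In this section we take $\cF=\cL$, and write $A_d$ for the algebra $A$ of
Section \ref{nak}. It is Morita equivalent to $Y_d$. This equivalence respects
the completions, the $z_{x,k}$, the ideals $I_j$ and the modules $\Delta_j$.
By Theorem \ref{nak}(iv) we have $\Delta_j\otimes_{S_{N_j}}\C\cong W(\om_j)$.

\subl{cyclic} Let $v_j$ be defined by $\vp(v_j,w)=\om_j$. By Theorem
\ref{nak}(i), the summand $e_{v_j}\cL$ restricts to $\C_{O_j}[\dim O_j]$ on
the complement of $O_1\cup\dots\cup O_{j-1}$. Its inclusion and projection
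give elements $\xi_j\in\Delta_j$ and $\xi'_j\in\Delta'_j$, which freely
generate the $S_{N_j}$--modules $e_{v_j}\Delta_j$ and $\Delta'_je_{v_j}$.

\begin{lem}\hfill
\begin{enumerate}
\item[(i)] $\Phi$ induces a continuous homomorphism $\U_{\cO_d}\to\wh A_d$.
The element $\Phi(1_{\om_j})$ lies in $I_j$, and its class modulo $I_{j-1}$ is
$\xi_j\otimes\xi'_j$.
\item[(ii)] $\Phi(p_{i,a,k})\xi_j=\xi_j\sum_s y_{i,a,s}^k$, where the power
sum is taken in $R_{\om_j}\subset S_{N_j}$.
\item[(iii)] The left $\U$--module $\Delta_j\otimes_{S_{N_j}}\C$ is generated
by $\xi_j$. The right $\U$--module $\C\otimes_{S_{N_j}}\Delta'_j$ is generated
by $\xi'_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The grading of $A_d$ is bounded below and its pieces are finite--dimensional,
so $\wh A_d$ is pseudocompact. Let $L$ be a simple continuous module, and let
$j$ be minimal with $I_jL\ne0$. By Lemma \ref{layers}, $L$ is a quotient of
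$\wh\Delta_j$. Filtering by the powers of $S_{N_j}^{>0}$, we see that $L$ is a
subquotient of $W(\om_j)$. So every finite--dimensional continuous $\wh
A_d$--module restricts to an object of $\cC_{\cO_d}$. The formula for
$\Phi(H_{i,r})$ gives
$$\Phi(1_{\vp(v,w)})=e_v,\qquad \Phi(p_{i,a,k})=k!\ch_k(C_{i,a}),$$
the second by Lemma \ref{compl}. This proves (i).

For (ii), we restrict $C_{i,a}$ to the unique point of $\M(v_j,w)$ over
$N_j=\bigoplus_M M\otimes\C^{m_M}$. A direct sum of stable representations is
stable. So this point is the direct sum of the points attached in the same way
to the summands $M$. At the point attached to $M$, the rank of $C_{i,a}$ is
the exponent of $\om_{i,a}$ in $\om(M)$. This is $1$ for $M=M(i,a)$ and $0$
otherwise. Hence $C_{i,a}$ restricts to the standard representation of
$GL(m_{M(i,a)})$, which proves (ii).

The first half of (iii) is Theorem \ref{nak}(iv). For the second, let $A'$ be
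the closed subalgebra generated by $\Phi(\U)$ and $H^*_{G_d}(\mathrm{pt})$. It
contains the $e_v$, the $\ch_k(C_{i,a})$ and the $\ch_k(\mathcal W_{i,a})$.
Since $v$ has finite support, \eqref{C} can be solved recursively for the
$\mathcal V_{i,aq}$. So $A'$ contains all tautological classes. By Theorem
\ref{nak}(iii), it is then the closed subalgebra generated by the tautological
classes and the classes of the Hecke correspondences. In particular it is
stable under transposition.

Transposition interchanges $(\Delta_j,\xi_j)$ and $(\Delta'_j,\xi'_j)$. So
$\xi'_j$ generates $\C\otimes_{S_{N_j}}\Delta'_j$ over $A'$. As
$H^{>0}_{G_d}(\mathrm{pt})$ acts by zero on this module, $\xi'_j$ generates it
over $\U$.
\end{proof}

\subl{onto} Let $Z$ be as in Section \ref{defB}, and extend $\Phi$ to a
continuous homomorphism
$$\widetilde\Phi:\ \U_{\cO_d}\,\wh\otimes\,\wh Z\longrightarrow\wh A_d.$$
Put $\widetilde J_j=J_j\,\wh\otimes\,\wh Z$ and $T_j=R_{\om_j}\otimes Z$. By
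Proposition \ref{span}, every element of $\widetilde J_j/\widetilde J_{j-1}$
has the form $\sum u_br_{bc}u'_c$ with $r_{bc}\in\wh T_j$. Power sums generate
$R_{\om_j}$. So, by Lemma \ref{cyclic}(i) and (ii), $\widetilde\Phi$ sends
this element to
\begin{equation}\label{layermap}
\sum_{b,c}\Phi(u_b)\xi_j\,\theta(r_{bc})\otimes\xi'_j\Phi(u'_c)
\ \in\ \wh I_j/\wh I_{j-1}.
\end{equation}

\begin{prop}\hfill
\begin{enumerate}
\item[(i)] The elements $\Phi(u_b)\xi_j\otimes\xi'_j\Phi(u'_c)$ form a basis
of $\wh I_j/\wh I_{j-1}$ over $\wh S_{N_j}$.
\item[(ii)] $\widetilde\Phi(\widetilde J_j)=\wh I_j$ for all $j$. In
particular $\U_{\cO_d}\to\wh A_d/(z_{x,k})$ is surjective.
\item[(iii)] $J_j/J_{j-1}$ is a projective left module over
$\U_{\cO_d}/J_{j-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $J_{j-1}$ maps into $\wh I_{j-1}$, so it kills $\wh\Delta_j$ and
$\wh\Delta'_j$. By Proposition \ref{span} and Lemma \ref{cyclic}(iii), the
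elements $\Phi(u_b)\xi_j$ span $\Delta_j\otimes_{S_{N_j}}\C$. Their number is
$\dim W(\om_j)$, which is the rank of the free module $\Delta_j$. So they form
a basis of $\wh\Delta_j$. The same argument applies to the
$\xi'_j\Phi(u'_c)$, and (i) follows from Lemma \ref{layers}.

Since $\theta$ is surjective, \eqref{layermap} gives (ii) by induction on $j$.
Since $\theta$ is injective on $R_{\om_j}$, it also shows that the expression
$\sum u_br_{bc}u'_c$ with $r_{bc}\in\wh R_{\om_j}$ is unique. So $J_j/J_{j-1}$
is a direct sum of copies of $(\U_{\cO_d}/J_{j-1})1_{\om_j}$, one for each
$c$.
\end{proof}

\subl{kernel} Let $\cO\subset\cO_d$ be saturated. Choose the admissible
numbering of $\cO_d$ so that $\cO=\{\om_{t+1},\dots,\om_s\}$. Let
$A_{d,\cO}$, $Y_{d,\cO}$ and $B_{d,\cO}$ be the quotients of $A_d$, $Y_d$ and
$B_d$ by $I_t$. By Proposition \ref{onto}(ii), $\wh I_t$ is generated by
idempotents. Hence $B_{d,\cO}\nil$ consists of all the objects of $B_d\nil$
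whose constituents $L_N$ have $\om(N)\in\cO$.

The next proposition is the key step.

\begin{prop}
Let $m\ge1$, and put $d_n=d+n\sum_{x\in X}\dimv P_x$. For all large $n$, the
kernel of the surjection $\U_\cO\to\wh A_{d_n,\cO}/(z_{x,k})$ is contained in
$\rad^m$.
\end{prop}

\begin{proof}
All the $d_n$ are supported in the same window, so $Z$ does not depend on $n$.
By Theorem \ref{nak}(ii) there is a constant $c_0$, depending only on $\cO$,
such that every layer $I_j/I_{j-1}$ of $A_{d_n,\cO}$ has a homogeneous basis
in degrees between $-c_0$ and $c_0$. In particular $A_{d_n,\cO}$ vanishes in
degrees below $-c_0$. Say that an element of a completed graded space has
order $\ge D$ if its components of degree $<D$ vanish.

Let $\Gamma$ be the polynomial ring over $Z$ on symbols $p_{i,a,k}$ of degree
$2k$, where $\om_{i,a}$ divides some element of $\cO$. By Lemma
\ref{compl}(ii) there is a continuous homomorphism from $\wh\Gamma$ to
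$\widetilde\U=\U_\cO\,\wh\otimes\,\wh Z$. The action of $\wh\Gamma$ on
$1_{\om_j}$ modulo $\widetilde J_{j-1}$ is through a surjection of graded
rings $\Gamma\to T_j$. Let $\mathfrak a_D$ be the ideal of $\widetilde\U$
generated by the elements of $\wh\Gamma$ of order $\ge D$.

We claim the following. \emph{Let $D\le2n$, and let $u\in\widetilde J_j$ be
such that $\widetilde\Phi(u)$ has order $\ge D$. Then $u=u^{(1)}+u^{(2)}$,
where $u^{(1)}\in\mathfrak a_{D-c_0}$, $u^{(2)}\in\widetilde J_{j-1}$, and
$\widetilde\Phi(u^{(2)})$ has order $\ge D-3c_0$.}

To see this, write $u\equiv\sum u_br_{bc}u'_c$ modulo $\widetilde J_{j-1}$.
The class of $\widetilde\Phi(u)$ in $\wh I_j/\wh I_{j-1}$ has coordinates of
order $\ge D-c_0$ in the homogeneous basis. Since $S_{N_j}$ is non--negatively
graded, the same is true in every basis. By \eqref{layermap} and Proposition
\ref{onto}(i), each $\theta(r_{bc})$ has order $\ge D-c_0$.

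Now $\om_j\in\cO_d$, so the module $N_j\in E_{d_n}$ contains each $P_x$, $x\in
X$, at least $n$ times. By Lemma \ref{defB}, $r_{bc}$ itself has order $\ge
D-c_0$. Lift it to $\gamma_{bc}\in\wh\Gamma$ of order $\ge D-c_0$, and put
$u^{(1)}=\sum u_b\gamma_{bc}u'_c$. Each of $\Phi(u_b)$ and $\Phi(u'_c)$ has
order $\ge-c_0$. So $\widetilde\Phi(u^{(1)})$ has order $\ge D-3c_0$, and the
claim follows.

Apply the claim $|\cO|$ times, starting from $D=2n$. We find that the kernel
of $\widetilde\U\to\wh A_{d_n,\cO}$ lies in $\mathfrak a_{2n-3c_0|\cO|}$. On
the other hand, consider the homomorphism $\widetilde\U\to\U_\cO/\rad^m$ which
sends the $z_{x,k}$ to zero. By Lemma \ref{compl}(ii) it kills $\mathfrak a_D$
for large $D$. So for large $n$ it factors through $\wh
A_{d_n,\cO}/(z_{x,k})$.
\end{proof}

\section{The structure of the blocks}

\subl{main} We can now state the main result. For $d\in D_\chi$, let
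$F_d:B_d\nil\to\cC_\chi$ be the Morita equivalence followed by pull--back
along $\Phi$.

\begin{thm} Let $\chi$ be an elliptic character.
\begin{enumerate}
\item[(i)] The functor $F_d$ is exact and fully faithful, and its image is
closed under subquotients. It sends $L_N$ to $V(\om(N))$ and $K_N$ to
$W(\om(N))$.
\item[(ii)] Every object of $\cC_\chi$ is in the image of $F_d$ for all large
$d\in D_\chi$.
\item[(iii)] There is a $\C$--linear equivalence of categories
$$\varinjlim_{d\in D_\chi}B_d\nil\ \simeq\ \cC_\chi$$
which sends $L_N$ to $V(\om(N))$ and $K_N$ to $W(\om(N))$.
\end{enumerate}
\end{thm}

The rest of the section is devoted to the proof.

\subl{pf1} The first sentence of (i) follows from the surjectivity in
Proposition \ref{onto}(ii). The assertion about $K_N$ is Theorem
\ref{nak}(iv). The simple module $L_{N_j}$ is killed by $I_{j-1}$ and not by
$I_j$. So its image is an irreducible module killed by $J_{j-1}$ and not by
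$J_j$, and this is $V(\om_j)$.

\subl{pf2} Let $\cO$ be saturated and $m\ge1$. Let $\cC_{\cO,m}$ be the
category of objects of $\cC_\cO$ of Loewy length at most $m$. Choose a basic
pseudocompact algebra $H$ whose finite--dimensional continuous modules form
$\cC_\chi$. Let $H_{\cO,m}$ be its finite--dimensional quotient corresponding
to $\cC_{\cO,m}$. Then $H=\varprojlim H_{\cO,m}$.

For $d$ with $\cO\subset\cO_d$, put
$B_{d,\cO,m}=B_{d,\cO}/(B_{d,\cO}^{>0})^m$. This is the basic algebra of a
quotient of $\U_\cO/\rad^m$, by Proposition \ref{onto}(ii). Hence
$$\dim B_{d,\cO,m}\le\dim H_{\cO,m},$$
with equality if and only if $F_d$ is an equivalence from
$B_{d,\cO,m}$--modules to $\cC_{\cO,m}$. By Proposition \ref{kernel}, equality
holds for some $d$. By Proposition \ref{trans} the left side is
non--decreasing in $d$, so equality holds for all larger $d$. Every object of
$\cC_\chi$ lies in some $\cC_{\cO,m}$, by Lemma \ref{window}. This proves
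(ii).

\subl{pf3} The same argument shows that the surjections $B_{d',\cO,m}\to
B_{d,\cO,m}$ are isomorphisms for large $d$. Let $B_{\cO,m}$ be the stable
value. These algebras form an inverse system, and $\varinjlim B_d\nil$ is the
union of their module categories.

The simple modules of $H_{\cO,m}$ and of $B_{\cO,m}$ are both labelled by
$\cO$. Let $\mathcal I_{\cO,m}$ be the set of algebra isomorphisms
$H_{\cO,m}\to B_{\cO,m}$ which preserve the labels. It is non--empty by
Section \ref{pf2}, and it is a torsor under a linear algebraic group. Such an
isomorphism induces one for every smaller pair $(\cO',m')$, because on both
sides the smaller quotient is defined by labels and Loewy length. So the sets
$\mathcal I_{\cO,m}$ form an inverse system. Its maps are equivariant for
homomorphisms of algebraic groups.

Consider in each torsor the cosets of closed subgroups, together with the
empty set. They are closed under intersections and satisfy the descending
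chain condition. They include the fibres of the transition maps, and they are
preserved by taking images. By \cite[III, \S7.4, Th\'eor\`eme 1]{Bo}, the
inverse limit is non--empty. An element of it gives an equivalence as in
(iii), which sends $L_N$ to $V(\om(N))$.

On each $\cC_{\cO,m}$, this equivalence differs from $F_d$, for large $d$, by
an autoequivalence which fixes the irreducible objects. Such an
autoequivalence fixes $W(\om)$. Indeed $W(\om)$ is the longest module with
simple head $V(\om)$ whose radical has only constituents $V(\om')$ with
$\om'<\om$. This completes the proof of Theorem \ref{main}.\hfill\qedsymbol

\section{Extensions between irreducible representations}

\subl{BO} Fix a saturated set $\cO$. By Section \ref{pf3}, the algebras
$B_{d,\cO}$ stabilize in each degree. Let $B_\cO$ be the resulting graded
algebra. Then $B_\cO/(B_\cO^{>0})^m=B_{\cO,m}$. So $B_\cO$ is finitely
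generated, and $\cC_\cO\simeq B_\cO\nil$. Write $L_{\om}$ for its simple
modules, placed in degree zero. Let $\Ext^{k,j}(\om,\om')$ be the part of
$\Ext^k_{B_\cO}(L_{\om},L_{\om'})$ which comes from generators of degree $j$
in a minimal graded projective resolution of $L_{\om}$.

For $\om=\om(N)$, $\om'=\om(N')$ and $x\in O_N$, put
$$P_{\om,\om'}(t)=\sum_k\dim\mathcal H^{-\dim O_N-k}(\IC_{N'})_x\ t^k.$$
These are the Kazhdan--Lusztig polynomials computed by the algorithm of
\cite{N2}. Let $r_{\om}(t)=\prod_{i,a}\prod_{k=1}^{m_{i,a}}(1-t^{2k})^{-1}$ be
the Hilbert series of $R_{\om}$.

\begin{thm} Let $\om,\om'\in\cO$.
\begin{enumerate}
\item[(i)] For all $k$, the Yoneda extension group in $\cC_q$ is
$$\Ext^k_{\cC_q}(V(\om),V(\om'))\cong\bigoplus_{j\ge k}\Ext^{k,j}(\om,\om').$$
\item[(ii)] The matrix Hilbert series of $B_\cO$ is
$$h_{\om,\om'}(t)=\sum_{\vp\in\cO}P_{\vp,\om}(t)\,P_{\vp,\om'}(t)\,r_{\vp}(t).$$
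Its inverse matrix has entries
$\sum_{k,j}(-1)^k\dim\Ext^{k,j}(\om,\om')\,t^j$.
\item[(iii)] Suppose that $\om\ne\om'$. Let $N,N'$ be any modules of the same
dimension $d$ with $\om(N)=\om$ and $\om(N')=\om'$. Then
$\dim\Ext^1_{\cC_q}(V(\om),V(\om'))$ is the dimension of
$$\Ext^{>0}_{G_d}(\IC_N,\IC_{N'})\Big/
\sum_M\Ext^{>0}_{G_d}(\IC_M,\IC_{N'})\circ\Ext^{>0}_{G_d}(\IC_N,\IC_M),$$
where $M$ runs over the orbits in $E_d$. In particular it is at least the
coefficient of $t$ in $P_{\om,\om'}+P_{\om',\om}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Yoneda groups between finite--dimensional modules over a pseudocompact
algebra can be computed from pseudocompact projective resolutions. Completing
a minimal graded resolution, we get the formula with $\cC_\cO$ in place of
$\cC_q$.

It remains to see that these groups do not change when $\cO$ is enlarged to
$\cO_d$, since $\cC_\chi$ is the directed union of the $\cC_{\cO_d}$. Put
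$\U'=\U_{\cO_d}/J_{j-1}$ and $J=J_j/J_{j-1}$. The ideal $J$ is generated by an
idempotent, and it is projective by Proposition \ref{onto}(iii). For a
$\U'/J$--module $V$ we have $\Hom_{\U'}(J,V)=0$. The resolution $0\to
J\to\U'$ then gives $\Ext^k_{\U'}(\U'/J,V)=0$ for $k>0$. So extension groups
over $\U'/J$ and over $\U'$ agree. Now use induction on $j$, with the elements
of $\cO$ numbered last.

(ii) Let $d_n$ be as in Proposition \ref{kernel}. By Lemma \ref{layers},
$Y_{d_n,\cO}$ has one layer for each $\vp\in\cO$. The $(\om,\om')$ part of
this layer is free over the corresponding ring $S_N$, on generators counted by
$P_{\vp,\om}P_{\vp,\om'}$. By Lemma \ref{defB}, $S_N$ agrees with
$R_{\vp}\otimes Z$ in degrees $\le2n$. So in these degrees $Y_{d_n,\cO}$
agrees with a free $Z$--module on generators counted by $h(t)$. Hence
$B_{d_n,\cO}$ has Hilbert series $h(t)$ up to degree $2n$. In any given
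degree, $B_{d_n,\cO}$ agrees with $B_\cO$ for large $n$, by Proposition
\ref{kernel} and Section \ref{pf2}. This proves the first assertion. The
second is the Euler characteristic of the minimal resolution.

(iii) The displayed quotient is dual to $\Ext^1(L_N,L_{N'})$ in $B_d\nil$.
Indeed, for $N\not\cong N'$ all morphisms from $\IC_N$ to $\IC_{N'}$ have
positive degree, so their multiples by the $z_{x,k}$ are already in the
denominator. By Verdier duality its dimension is symmetric in $N$ and $N'$.
Taking $d$ large in Section \ref{pf2}, with $m=2$, we see that
$\dim\Ext^1_{\cC_q}(V(\om),V(\om'))$ is symmetric too. So we may assume that
$\om\not<\om'$.

By Theorem \ref{main}(i), $F_d$ is injective on $\Ext^1$. Let $V$ be a
non--split extension with quotient $V(\om)$ and submodule $V(\om')$. Then
$\om$ is a maximal $\ell$--weight of $V$, and $V_{\om}$ is a line which
generates $V$. By \eqref{shift}, $V$ is a quotient of $W(\om)=F_d(K_N)$, so it
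is in the image of $F_d$. For the last assertion, the denominator vanishes in
degree one, and Lemma \ref{layers} gives the dimension of the numerator in
that degree.
\end{proof}

\section{Maps between Weyl modules}

This section uses one further result. For all $v$ and $w$, the ring
$H^*(\M(v,w))$ is generated by the Chern classes of the $\mathcal V_{i,a}$.
This follows by localization from the equivariant Kirwan surjectivity theorem
of McGerty and Nevins \cite{MN}; see \cite[Lemma 8.2]{VV2}.

\subl{eigen}
\begin{lem}
Every non--zero $\ell$--weight space of a Weyl module contains exactly one
eigenline for $\U(0)$.
\end{lem}

\begin{proof}
Write $\om=\prod\om_{i,a}^{w_{i,a}}$, so that $W(\om)=H_*(\pi^{-1}(0))$. The
inclusion of $\pi^{-1}(0)$ in $\coprod_v\M(v,w)$ is a homotopy equivalence
\cite[Section 4.1]{N1}. So each $\ell$--weight space is the dual of some
$H^*(\M(v,w))$, and $p_{i,a,k}$ acts by cap product with $k!\ch_k(C_{i,a})$.
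The bundles $\mathcal W_{i,a}$ are trivial. As in the proof of Lemma
\ref{cyclic}, the Chern classes of the $\mathcal V_{i,a}$ are therefore
polynomials in the $\ch_k(C_{i,a})$. Thus $H^*(\M(v,w))$ is a cyclic module
over a local quotient of $\U(0)$, and its dual has a one--dimensional socle.
\end{proof}

\subl{verma}
\begin{thm} Let $\om,\om'\in\cP_q^+$.
\begin{enumerate}
\item[(i)] The space $\Hom_{\U}(W(\om'),W(\om))$ is one--dimensional if $\om'$
is an $\ell$--weight of $W(\om)$, and is zero otherwise. Every non--zero
homomorphism is injective.
\item[(ii)] The socle of $W(\om)$ is the direct sum, with multiplicity one, of
those $W(\om')$ which are irreducible and for which $\om'$ is an
$\ell$--weight of $W(\om)$.
\end{enumerate}
\end{thm}

\begin{proof}
A homomorphism is determined by the image of the highest weight vector, which
is an eigenvector in $W(\om)_{\om'}$. So the upper bounds in (i) follow from
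Lemma \ref{eigen}.

Suppose that $\om'$ is an $\ell$--weight of $W(\om)$, and take $w$ as in the
lemma. By Theorem \ref{nak}, there is a point $x\in\M_0(w)$ in the stratum of
$\om'$. Consider the push--forward in ordinary homology
$$W(\om')\cong H_*(\pi^{-1}(x))\longrightarrow
H_*\Big(\coprod_v\M(v,w)\Big)\cong H_*(\pi^{-1}(0))\cong W(\om).$$
The arrow and the middle isomorphism are the natural maps from the costalks of
$\cL$ at $x$ and $0$ to $H^*_c(\M_0(w),\cL)$. So they commute with the action
of $A$, and hence with that of $\U$.

In each $\ell$--weight space of $H_*(\pi^{-1}(x))$ the class of a point is an
eigenvector for $\U(0)$. By Lemma \ref{eigen} it spans the only eigenline. Its
image is again the class of a point, and so is non--zero. Thus the kernel
contains no eigenvector, and must vanish. This proves (i).

An irreducible submodule $V(\om')$ of $W(\om)$ is the image of a map from
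$W(\om')$. By (i) this map is injective and unique up to a scalar, and (ii)
follows.
\end{proof}

\end{document}
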